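# Isospin Breaking in $K_{\mu4}$ Decays of the Charged Kaon: the Complete One-Loop Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay $K^+\to\pi^+\pi^-\ell^+\nu_\ell$ is studied in chiral perturbation theory with virtual photons and leptons. Existing one-loop calculations with photons give the two form factors $f$ and $g$, which suffices only for the electron mode. We calculate all five form factors, $f$, $g$, $r$, $h$ and $T$, at next-to-leading order. The result is of first order in $e^2$ and holds for any lepton mass and any $m_d-m_u$. It is ultraviolet finite, and its infrared divergence cancels against soft bremsstrahlung.

**Keywords:** Electromagnetic Corrections, Kaon Semileptonic Decay, Form Factors, Chiral Perturbation Theory.

## 1 Introduction

Low-energy $\pi\pi$ scattering tests how chiral symmetry is broken in QCD, and $K_{\ell4}$ decays measure its phase shifts. The $K_{e4}$ data [1] are precise enough for isospin breaking to matter when they are compared with theory. The muonic mode carries further information, because it is sensitive to the divergence of the axial current and hence to the quark masses [2]. Experimental interest in it has been renewed by the observation of $K^\pm\to\pi^0\pi^0\mu^\pm\nu$ [3].

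With isospin broken, the amplitude has three vectorial form factors $f,g,r$, an anomalous one $h$, and a tensorial one $T$. Cuplov and Nehme [4] calculated $f$ and $g$ to one loop, and $r$ and $T$ at tree level. Stoffer [5] supplied a missing class of graphs with a photon pole and included hard photons. His one-loop results also concern only $f$ and $g$, and he notes that large parts of that work do not apply to the muonic mode. The effect of meson mass differences on the $K_{e4}$ phases is known at one loop [6] and two loops [7], without photons.

Two limits of $r$ are known at one loop: its isospin limit [8], and the $\pi K$ amplitude that forms the residue of its kaon pole, including isospin breaking [9]. To our knowledge, the one-loop isospin-breaking corrections to $r$ and $T$, and the correction of the same chiral order to $h$, have not been calculated. They are all needed for $K_{\mu4}$, since $m_\mu$ is comparable to $M_\pi$.

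The aim of this work is to obtain them. Two steps keep the calculation short. We absorb the kaon pole into the lepton current, and we use a change of field variables that leaves only two weak or strong operators in the photon loops. The result is Eq. (33).

## 2 $K_{\ell4}$ decay of the charged kaon

### 2.1 Matrix element

We consider $K^+(p)\to\pi^+(p_1)\,\pi^-(p_2)\,\ell^+(p_\ell)\,\nu_\ell(p_\nu)$. The symbols $M_K$, $M_\pi$ and $m$ denote the physical masses of $K^+$, $\pi^+$ and $\ell^+$. We set

$$P=p_1+p_2,\quad Q=p_1-p_2,\quad L=p_\ell+p_\nu,\quad s=P^2,\quad t=(p-p_1)^2,\quad u=(p-p_2)^2,\quad s_\ell=L^2,$$

$$\Sigma=M_K^2+M_\pi^2,\qquad \delta=M_K^2-M_\pi^2,\qquad \kappa=s_\ell-M_K^2 .$$

As in [4], the Feynman amplitude is $-i\mathcal A$, with

$$\mathcal A=\frac{G_FV_{us}^*}{\sqrt2}\,\bar u(p_\nu)(1+\gamma^5)\Big[\frac{f\not\!P+g\not\!Q+r\not\!L}{M_K}+\frac{ih}{M_K^3}\epsilon_{\mu\nu\rho\sigma}\gamma^\mu L^\nu P^\rho Q^\sigma+\frac{T}{2M_K^2}[\not\!p_1,\not\!p_2]\Big]v(p_\ell).\tag{1}$$

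The differential rate in terms of these five form factors is given in [4,5].

### 2.2 Form factors

Let $F$ be the pion decay constant in the chiral limit. For a Dirac matrix $O$ define $\langle O\rangle=G_FV_{us}^*F\,\bar u(1+\gamma^5)Ov$, and put

$$W^\mu=\langle\gamma^\mu\rangle,\qquad \omega=\frac{L\cdot W}{\kappa}=-\frac{m\langle1\rangle}{\kappa},\qquad \hat W^\mu=W^\mu-L^\mu\omega .\tag{2}$$

Thus $\hat W$ is the lepton current dressed with the kaon pole, and $L\cdot\hat W=-M_K^2\omega$. With $q_1=p_1$, $q_2=p_2$, $q_3=-p$, we abbreviate

$$W_i=q_i\cdot W,\qquad \hat W_i=q_i\cdot\hat W,\qquad \Theta_i=\langle\not\!p_1\not\!q_i\rangle .$$

The Dirac equation gives

$$W_3=-W_1-W_2+m\langle1\rangle,\qquad \Theta_1=M_\pi^2\langle1\rangle,\qquad \Theta_3=-\Theta_2+mW_1-(M_\pi^2+2p_1\cdot p_\nu)\langle1\rangle .\tag{3}$$

We write the non-anomalous part of $\mathcal A$ as $\mathcal M/F^2$. By (2) and (3), every contribution below has the form $\mathcal M=c_1W_1+c_2W_2+c_0\langle1\rangle+c_T\Theta_2$. Comparison with (1) yields

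$$f,\,g=\frac{M_K}{\sqrt2F}(c_1\pm c_2),\qquad r=-\frac{\sqrt2M_K}{mF}(c_0+p_1\cdot p_2\,c_T),\qquad T=\frac{\sqrt2M_K^2}{F}\,c_T .\tag{4}$$

## 3 Form factors to one-loop level

### 3.1 The effective Lagrangian

We use the theory of [10], in Feynman gauge. Its lowest order is

$$\mathcal L=\frac{F^2}4\,\mathrm{tr}(u_\mu u^\mu+\chi_+)+\frac{F^2\Delta}2\,\mathrm{tr}(\mathcal Q_L\mathcal Q_R)-\frac14F_{\mu\nu}F^{\mu\nu}+\bar\ell(i\!\not\!\!D-m_0)\ell+\bar\nu_Li\!\not\!\partial\,\nu_L ,\tag{5}$$

where $\Delta=2e^2F^2Z$ and $m_0$ is the bare lepton mass. The counter-terms $L_i$ [11], $K_i$ [12] and $X_i$ are those of Eqs. (4.1), (4.3) and (4.6) of [10]. Terms of order $e^4$, including $\Delta^2$ and $e^2\Delta$, are dropped throughout.

The quark masses enter through $\chi=\mathrm{diag}(\chi_1,\chi_2,\chi_3)$. We define $m_\pi^2=(\chi_1+\chi_2)/2$, $m_K^2=(\chi_1+\chi_3)/2$ and $\Sigma_0=m_\pi^2+m_K^2$. At lowest order $M_\pi^2=m_\pi^2+\Delta$ and $M_K^2=m_K^2+\Delta$.

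The neutral eigenstates $N=\pi^0,\eta$ have the diagonal flavour matrices

$$\lambda^{\pi^0}=\lambda^3\cos\epsilon+\lambda^8\sin\epsilon,\qquad \lambda^\eta=\lambda^8\cos\epsilon-\lambda^3\sin\epsilon,\qquad \tan2\epsilon=\frac{\sqrt3\,(m_d-m_u)}{2m_s-m_u-m_d}.$$

We call their entries $\lambda_i^N$ and put $a_N=(\lambda_1^N-\lambda_2^N)/2$, $b_N=(\lambda_1^N-\lambda_3^N)/2$.

The graphs fall into four classes:

1. graphs without a photon propagator (Sections 3.2–3.8);
2. graphs with a photon in the loop (Section 3.9);
3. graphs that fall apart when the photon is cut (Section 3.10);
4. graphs with an anomalous vertex (Section 3.11).

Each class is separately invariant under gauge-covariant field redefinitions [13]. Classes 1 and 4 are distinguished by their couplings, class 3 is a product of on-shell matrix elements of the electromagnetic current, and class 2 is the remainder. We may therefore use different variables in different classes, provided each is expressed through physical masses.

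Let $\int_k=-i\int d^dk/(2\pi)^d$, and let $\mathsf D=(k^2-M_A^2)((k+q)^2-M_B^2)$. We define

$$I_A=-\int_k\frac1{k^2-M_A^2},\qquad \int_k\frac{1}{\mathsf D}=J_{AB}(q^2),\qquad \int_k\frac{k^\mu}{\mathsf D}=q^\mu B_1(q^2;M_A,M_B),$$

and $\bar J=J-J(0)$. The labels $\pi$ and $K$ refer to charged mesons. With $\tilde k=2k+q$ and $\delta_{AB}=M_A^2-M_B^2$, contraction with $q_\mu$ and $g_{\mu\nu}$ gives

$$\int_k\frac{\tilde k^\mu}{\mathsf D}=-\frac{q^\mu}{q^2}\delta_{AB}\bar J,\qquad \int_k\frac{\tilde k^\mu\tilde k^\nu}{\mathsf D}+g^{\mu\nu}(I_A+I_B)=\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)\Pi_{AB}+\frac{q^\mu q^\nu}{q^4}\delta_{AB}^2\bar J,\tag{6}$$

$$3\Pi_{AB}=2(I_A+I_B)+(2M_A^2+2M_B^2-q^2)J-\frac{\delta_{AB}^2}{q^2}\bar J+\frac{M_A^2+M_B^2-q^2/3}{8\pi^2}.$$

### 3.2 Leading order

Let $E_{ij}$ be the matrix units in flavour space. Only charged mesons are external, so we take

$$u_R=u_L^\dagger=e^{i\varphi/2},\qquad \varphi=xE_{12}+\bar xE_{21}+yE_{13}+\bar yE_{31},\qquad (x,y)=\frac{\sqrt2}F(\pi^+,K^+).$$

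With $X=x\bar x$, $Y=y\bar y$ and $\theta^2=X+Y$, one has $\varphi^3=\theta^2\varphi$.

The weak source is $l_\mu=-w_\mu E_{31}$, where $w_\mu=2\sqrt2G_FV_{us}^*\bar\nu_L\gamma_\mu\ell$. By parity only its axial half contributes, except in the $X_i$ and anomalous terms. Then

$$u_\mu=-\partial_\mu\varphi+w_\mu E_{31}+\tfrac1{24}[\varphi,[\varphi,\partial_\mu\varphi-3w_\mu E_{31}]]+\dots\equiv(n_xE_{12}+\bar n_xE_{21}+n_yE_{13}+\bar n_yE_{31})_\mu .\tag{7}$$

A tree amplitude is the quartic Lagrangian evaluated on the solution of the linear field equations. In units of $\sqrt2/F$, the fields $x,\bar x,y$ are plane waves of unit amplitude, $w=W$, and $\bar y=-i\omega$. This automatically includes the kaon-pole graphs.

Let $[O]$ be the part of $O$ linear in each of the four waves, divided by $-i(\sqrt2/F)^4$. A term $\frac12F^2O$ in the Lagrangian adds $2[O]$ to $\mathcal M$. For the linear parts of the fields the substitutions are

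$$n_x\to-ip_2,\qquad \bar n_x\to-ip_1,\qquad n_y\to ip,\qquad \bar n_y\to i\hat W,\qquad \bar y\to\omega .\tag{8}$$

Including the cubic terms of (7), we find

$$[n_x\cdot\bar n_x]=\frac{2\hat W_1-\hat W_2}8+\Big(\frac{p\cdot p_1}8-\frac{M_\pi^2}{12}\Big)\omega,\qquad [n_y\cdot\bar n_y]=\frac{2\hat W_1+\hat W_2}8-\Big(\frac{p\cdot p_1}8+\frac{M_K^2}{12}\Big)\omega .\tag{9}$$

The non-derivative terms of (5) contain $\frac12F^2(\Sigma_0/12+2\Delta/3)XY$. The sum is

$$\mathcal M_{\rm tree}=\hat W_1+\Delta\,\omega ,$$

which reproduces the photon-free tree form factors of [4].

### 3.3 Born contribution

Tadpoles and several counter-terms add to the Lagrangian an expression

$$\tfrac12F^2\big(\alpha_\pi\,n_x\cdot\bar n_x+\alpha_K\,n_y\cdot\bar n_y+V\big),\qquad V=V_XX+V_YY+V_{XY}XY+\dots$$

This shifts the squared masses by $-V_X-\alpha_\pi M_\pi^2$ and $-V_Y-\alpha_KM_K^2$. The external legs supply a factor $1-\alpha_\pi-\alpha_K/2$. Using (9) with physical masses, the tree amplitude becomes $\mathcal M_B+\omega\,\mathcal DV$, where

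$$\mathcal M_B=\Big(1-\frac{\alpha_\pi}2\Big)\hat W_1+\Big(1-\alpha_\pi-\frac{\alpha_K}2\Big)\Delta\omega+\frac{\alpha_K-\alpha_\pi}4\big(\hat W_2-p\cdot p_1\,\omega\big),\tag{10}$$

$$\mathcal DV=2V_{XY}+\tfrac16(V_X+V_Y).$$

The next two subsections give

$$\alpha_\pi=\frac{8L_4\mathrm{tr}\chi+8L_5m_\pi^2-G_{12}/4}{F^2}+e^2\Big[\frac83(K_1+K_2)+\frac{20}9(K_5+K_6)\Big],\tag{11}$$

with $G_{ij}$ defined in (15). For $\alpha_K$, replace $m_\pi^2$ by $m_K^2$ and $G_{12}$ by $G_{13}$.

### 3.4 Counter-terms contribution

The charge spurions are $\mathcal Q_{R,L}=\mathcal Q_+\pm\mathcal Q_--\frac13$, with

$$\mathcal Q_+=E_{11}+\frac{\sin^2(\theta/2)}{\theta^2}(\varphi^2-2\theta^2E_{11}),\qquad \mathcal Q_-=\frac{i\sin\theta}{2\theta}[E_{11},\varphi].\tag{12}$$

It follows that

$$\mathcal Q_L^2+\mathcal Q_R^2=\tfrac23\mathcal Q_++\tfrac29,\qquad \{\mathcal Q_L,\mathcal Q_R\}=\tfrac23\mathcal Q_++\tfrac29-\frac{\sin^2\theta}{\theta^2}\varphi^2 .$$

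Also $\chi_+=2\chi-\frac14\{\varphi,\{\varphi,\chi\}\}+\dots$

In the derivative operators, the field-independent parts of these matrices give the counter-terms in (11). The remaining parts are already quartic and are evaluated with (8). The non-derivative operators have the following values of $\mathcal D$.

| coupling | $L_6$ | $L_8$ | $K_8$ | $K_{10},\,K_{11}$ | $L_7,\,K_7,\,K_9$ |
|---|---|---|---|---|---|
| $\mathcal D$ | $16m_\pi^2m_K^2$ | $8m_\pi^2m_K^2$ | $2\,\mathrm{tr}\chi+4\Sigma_0$ | $6\Sigma_0$ | $0$ |

The coupling $K_{12}$ multiplies the weak current by $1+2e^2K_{12}$, and $X_6$ multiplies the amplitude by $1-e^2X_6/2$.

The couplings $X_{1,2,3}$ multiply the current by $1+\frac43e^2X_1$ and add

$$e^2F^2\,w\cdot\Big[X_1\big(\partial y-\tfrac23X\partial y+\tfrac13y\,\partial X\big)+(X_2-X_3)\,\partial\big(y-\tfrac23Xy\big)\Big].$$

Here the lepton equation of motion was used for $X_3$. The terms linear in $y$ rescale the leading kaon-pole graph, which equals $\hat W_1-W_1-L\cdot W/3$.

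Put $U_s=p_1\cdot p_2\,\omega+p\cdot\hat W$ and $U_t=p\cdot p_1\,\omega+\hat W_2$. The counter-terms not contained in (10) sum to

$$\begin{aligned}\mathcal M_{ct}={}&\frac1{F^2}\Big\{8(4L_1+L_3)\,p_1\cdot p_2\;p\cdot\hat W+8(2L_2+L_3)\,p\cdot p_1\hat W_2+16L_2\,p\cdot p_2\hat W_1\\&\quad+4(4L_4+L_5)(m_K^2\,p_1\cdot p_2\,\omega+m_\pi^2\,p\cdot\hat W)-2L_5\Sigma_0U_t\\&\quad+16(2L_6+L_8)m_\pi^2m_K^2\omega+2L_9(s_\ell\hat W_1+M_K^2\,p_1\cdot L\,\omega)\Big\}\\&+e^2\Big\{\big(8K_2+\tfrac23K_5+\tfrac{14}3K_6\big)U_s+\big(\tfrac23K_5-\tfrac{10}3K_6\big)U_t+2(2K_3+K_4)\,Q\cdot(\hat W-p\,\omega)\\&\quad+\big[4K_8(\mathrm{tr}\chi+2\Sigma_0)+12(K_{10}+K_{11})\Sigma_0+2(X_2-X_3)(p_1\cdot L-\kappa)\big]\omega\\&\quad+\big(2K_{12}-\tfrac23X_1-\tfrac12X_6\big)\hat W_1-2X_1(p+p_2)\cdot W\Big\}.\end{aligned}\tag{13}$$

### 3.5 Tadpole contribution

For meson loops we use the background-field method [10–12]. The fluctuation matrix $\xi$ has entries $\xi_{12}=\sqrt2\xi_\pi$, $\xi_{13}=\sqrt2\xi_K$, $\xi_{23}=\sqrt2\xi_{K^0}$ and $\xi_{ii}=\sum_N\lambda_i^N\xi_N$. Its Lagrangian is

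$$\mathcal L_\xi=\tfrac14\mathrm{tr}(\partial_\mu\xi+[\Gamma_\mu,\xi])^2+\tfrac1{16}\mathrm{tr}[u_\mu,\xi]^2-\tfrac18\mathrm{tr}(\chi_+\xi^2)+\tfrac\Delta4\big(\mathrm{tr}[\mathcal Q_+,\xi]^2-\mathrm{tr}[\mathcal Q_-,\xi]^2\big),\tag{14}$$

where $\Gamma_\mu=\frac18[\varphi,\partial_\mu\varphi-2w_\mu E_{31}]+\dots$

Every vertex is at least bilinear in the background, so only tadpoles and two-point loops occur. The tadpole quadratic in $\Gamma_\mu$ supplies the term $I_A+I_B$ in (6) and is counted with the two-point loops.

For any matrix $B$, contracting the two fluctuations gives

$$\mathrm{tr}[B,\xi]^2\to-2\sum_{i<j}\big[2I_{ij}(B_{ii}-B_{jj})^2+G_{ij}B_{ij}B_{ji}\big],$$

$$G_{ij}=2I_{ij}+2(I_\pi+I_K+I_{K^0})+\sum_N(\lambda_i^N-\lambda_j^N)^2I_N,\tag{15}$$

where $(I_{12},I_{13},I_{23})=(I_\pi,I_K,I_{K^0})$. The choice $B=u_\mu$ yields the loop terms in (11).

The other terms of (14) are potentials. For $j=2,3$, expansion to order $XY$ gives

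$$\mathcal D\chi_{+11}=0,\qquad \mathcal D\chi_{+22}=-\mathcal D\chi_{+33}=\tfrac18\delta,\qquad \mathcal D(\mathcal Q_{+11}-\mathcal Q_{+jj})^2=\tfrac12,$$

$$\mathcal D(\mathcal Q_{+22}-\mathcal Q_{+33})^2=-\tfrac14,\qquad \mathcal D(\mathcal Q_{+23}\mathcal Q_{+32})=-\mathcal D(\mathcal Q_{-1j}\mathcal Q_{-j1})=\tfrac18 .$$

Therefore

$$\mathcal M_{tad}=-\frac\omega{F^2}\Big\{\frac\delta{16}\Big[I_\pi-I_K+\frac23\sum_N(a_N^2-b_N^2)I_N\Big]+\Delta\Big[2I_\pi+2I_K+\frac12I_{K^0}+\frac34\sum_NI_N\Big]\Big\}.\tag{16}$$

### 3.6 The $s$-channel contribution

Two bilinear vertices $V,V'$ of (14), evaluated with (8), contribute $(4/F^2)\int_kVV'/\mathsf D$. A factor $\frac12$ is included for identical particles. For the background pairs $x\bar x$ and $y\bar y$, the non-derivative vertices are

$$V_{x\bar x}=\frac{s+4\Delta}8\big(2|\xi_\pi|^2+|\xi_K|^2\big)+\frac s8|\xi_{K^0}|^2+\frac s{16}(\xi_{11}-\xi_{22})^2+\frac{m_\pi^2}4\xi_{11}\xi_{22},$$

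$$V_{y\bar y}=\frac{P\cdot\hat W+2\Delta\omega}4\big(|\xi_\pi|^2+2|\xi_K|^2\big)+\frac{P\cdot\hat W}4|\xi_{K^0}|^2+\frac{P\cdot\hat W}8(\xi_{11}-\xi_{33})^2+\frac{m_K^2\omega}4\xi_{11}\xi_{33}.$$

The corresponding connections are $\frac i8Q\,\mathrm{diag}(1,-1,0)$ and $\frac i8(2\hat W-P\omega)\,\mathrm{diag}(-1,0,1)$.

Define $\lambda_{ij}^{NN'}=\frac12(\lambda_i^N\lambda_j^{N'}+\lambda_j^N\lambda_i^{N'})$. With all loop functions taken at $s$,

$$\begin{aligned}F^2\mathcal M_s={}&\tfrac14(s+4\Delta)(P\cdot\hat W+2\Delta\omega)(J_{\pi\pi}+J_{KK})+\tfrac s8\,P\cdot\hat W\,J_{K^0K^0}\\&+\tfrac12\sum_{N,N'}\big(s\,a_Na_{N'}+m_\pi^2\lambda_{12}^{NN'}\big)\big(2b_Nb_{N'}P\cdot\hat W+m_K^2\lambda_{13}^{NN'}\omega\big)J_{NN'}\\&-\tfrac18\,Q\cdot\hat W\,(2\Pi_{\pi\pi}+2\Pi_{KK}-\Pi_{K^0K^0}).\end{aligned}\tag{17}$$

### 3.7 The $t$-channel contribution

Put $q=p-p_1$, $\hat t=\Sigma\omega-2\hat W_2$ and $\hat\delta=(\delta-t)\omega+\hat t$. The non-derivative vertices are

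$$16V_{\bar xy}=(t+4\Delta)\xi_{31}\xi_{12}-(3t-2\Sigma_0)\xi_{11}\xi_{32},\qquad 16V_{x\bar y}=(\hat t+4\Delta\omega)\xi_{13}\xi_{21}-(3\hat t-2\Sigma_0\omega)\xi_{11}\xi_{23}.$$

Let $\tilde k$ be the momentum of the non-strange meson in the loop minus that of the kaon. The connection adds $(p+p_1)\cdot\tilde k$ and $-(2\hat W+q\omega)\cdot\tilde k$, respectively, to the coefficients of the charged pairs. It adds the same terms, with $\xi_{22}-\xi_{33}$ in place of $\xi_{11}$, for the neutral pairs.

In applying (6) we use

$$(p+p_1)\cdot q=\delta,\qquad (2\hat W+q\omega)\cdot q=-\hat\delta,\qquad (p+p_1)\cdot(2\hat W+q\omega)=4\hat W_1-\hat t .$$

The eigenvalue equation of the neutral mass matrix gives $(\lambda_2^N-\lambda_3^N)(M_{K^0}^2-M_N^2)=-\delta\lambda_1^N$. Define

$$\mathcal J_{AB}(\sigma,\hat\sigma)=\sigma\hat\sigma\,J_{AB}(0)+\Big(\sigma-\frac{\delta^2}t\Big)\Big(\hat\sigma-\frac{\delta\hat\delta}t\Big)\bar J_{AB}(t).$$

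Then

$$\begin{aligned}16F^2\mathcal M_t={}&\mathcal J_{K\pi}(t+4\Delta,\,\hat t+4\Delta\omega)+\tfrac12\sum_N(\lambda_1^N)^2\mathcal J_{K^0N}(3t-2\Sigma_0,\,3\hat t-2\Sigma_0\omega)\\&-\Big(4\hat W_1-\hat t+\frac{\delta\hat\delta}t\Big)\Big[\Pi_{K\pi}(t)+2\sum_N(a_N-b_N)^2\Pi_{K^0N}(t)\Big].\end{aligned}\tag{18}$$

### 3.8 The $u$-channel contribution

Only $K^+\pi^+$ propagates here. The vertices are $\frac12(p\cdot p_2+\Delta)$ and $\frac12(\hat W_1+\Delta\omega)$, so

$$F^2\mathcal M_u=(p\cdot p_2+\Delta)(\hat W_1+\Delta\omega)\,J_{K\pi}(u).\tag{19}$$

### 3.9 Virtual photon contribution

#### Reduction of the Lagrangian

Cutting the photon in a graph of class 2 leaves a tree graph containing only charged mesons. We may set $\Delta=0$ in its vertices. With $\partial\to ik$ on each field, (7) gives the quartic part of $2\mathcal L/F^2$ as

$$\frac{XY}{12}\big[k_x^2+k_{\bar x}^2+k_y^2+k_{\bar y}^2-3(k_x+k_y)^2+\Sigma\big]+w\cdot\big[\tfrac16\partial(Xy)-\tfrac12xy\,\partial\bar x\big].$$

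This differs from $\frac12xy\,\partial\bar x\cdot(\partial\bar y-w)$ by

$$\frac{XY}{12}\big[(k_x^2-M_\pi^2)+(k_y^2-M_K^2)-2(k_{\bar x}^2-M_\pi^2)-2(k_{\bar y}^2-M_K^2)\big]+\tfrac16w\cdot\partial(Xy).$$

The difference is removed by the substitutions

$$x\to x\big(1+\tfrac Y6\big),\quad y\to y\big(1+\tfrac X6\big),\quad \bar x\to\bar x\big(1-\tfrac Y{12}\big),\quad \bar y\to\bar y\big(1-\tfrac X{12}\big).$$

The equivalence theorem is algebraic in perturbation theory, so a field and its conjugate may be redefined independently. We used only the Leibniz rule and partial integration, and never commuted two derivatives. The same steps therefore hold with covariant derivatives.

Next we integrate the remaining coupling $w\cdot Dy$ by parts and use the lepton field equations, as is customary for $\pi_{\ell2}$ decay [14]. With $g_w=2G_FV_{us}^*F$, all that remains besides minimal coupling is

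$$\mathcal L_{\rm red}=-ig_wm_0\,K^+\bar\nu_L\ell+\frac1{F^2}\big(K^+\pi^+D^\mu\pi^-\big)\big(D_\mu K^--g_w\bar\nu_L\gamma_\mu\ell\big).\tag{20}$$

The second operator is a product of a hadronic and a leptonic factor. At tree level these give $p_1^\mu$ and $\hat W^\mu$.

Assign $e_1=1$, $e_2=e_3=-1$, $M_{1,2}=M_\pi$ and $M_3=M_K$. We need the denominators $d_a=(k+r_a)^2-m_a^2$ listed below.

| $a$ | $i$ | $\bar\jmath$ | $\ell$ | $K$ |
|---|---|---|---|---|
| $r_a$ | $q_i$ | $-q_j$ | $-p_\ell$ | $-L$ |
| $m_a$ | $M_i$ | $M_j$ | $m$ | $M_K$ |

Solving the field equations to first order in the photon field gives $eH^{\mu\alpha}$ for emission of momentum $k$ by the hadronic factor. It gives $e\Lambda^{\mu\alpha}$ for absorption by the leptonic factor:

$$H^{\mu\alpha}=\sum_ie_i\,\pi_i^\mu\frac{(2q_i+k)^\alpha}{d_i}-g^{\mu\alpha},\qquad \pi_1=p_1+k,\quad \pi_2=\pi_3=p_1,\tag{21}$$

$$\Lambda^{\mu\alpha}=\langle\gamma^\mu\Upsilon^\alpha\rangle-(L-k)^\mu\omega^\alpha+g^{\mu\alpha}\omega,\qquad \Upsilon^\alpha=\frac{2p_\ell^\alpha-\not\!k\gamma^\alpha}{d_\ell},\qquad \omega^\alpha=\frac{(2L-k)^\alpha\omega-m\langle\Upsilon^\alpha\rangle}{d_K}.\tag{22}$$

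These satisfy the Ward identities $k_\alpha H^{\mu\alpha}=-p_1^\mu$ and $k_\alpha\Lambda^{\mu\alpha}=-\hat W^\mu$.

#### Integrals

Write $\{O\}_{ab\dots}=\int_kO/[(k^2-m_\gamma^2)d_ad_b\cdots]$. The Passarino–Veltman coefficients [15] are defined by

$$\{1\}_a=B_0^a,\qquad \{k\}_a=r_aB_1^a,\qquad \{1\}_{ab}=C_0^{ab},\qquad \{k\}_{ab}=r_aC_1^{ab}+r_bC_2^{ab}.$$

For the boxes, with $(\rho_1,\rho_2,\rho_3)=(q_i,-p_\ell,-L)$,

$$\{1\}_{i\ell K}=D_0^i,\qquad \{k\}_{i\ell K}=\sum_a\rho_aD_a^i,\qquad \{k^\mu k^\nu\}_{i\ell K}=g^{\mu\nu}D_{00}^i+\sum_{a,b}\rho_a^\mu\rho_b^\nu D_{ab}^i .$$

We put $\beta_a=2B_0^a+B_1^a$. The symbols $J^{(ij)}$ and $B_1^{(ij)}$ denote photon-free two-point functions with masses $M_i,M_j$ and argument $(q_i+q_j)^2$.

The on-shell constants $Z=1+e^2z$ and $m_0=m(1-e^2\mu_\ell)$ are

$$z_i=2B_0^i-\frac{2+\ln(m_\gamma^2/M_i^2)}{8\pi^2},\qquad z_\ell=-B_0^\ell-\frac{1+\ln(m_\gamma^2/m^2)}{8\pi^2},\qquad \mu_\ell=3B_0^\ell-\frac1{8\pi^2}.$$

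#### (a) Both photon ends on the hadronic factor

Exchange between legs $i<j$ gives $e_ie_j\{\pi_i\cdot\hat W\,(2q_i+k)\cdot(2q_j-k)\}_{i\bar\jmath}$. The scalar product equals $4q_i\cdot q_j+k^2-d_i-d_{\bar\jmath}$. Adding the vertex-to-leg graphs and the leg factors,

$$\begin{aligned}\frac{\mathcal M_a}{e^2}={}&\hat W_1\Big[\frac12\sum_iz_i+\sum_{i<j}e_ie_j\big(4q_i\cdot q_jC_0^{i\bar\jmath}+J^{(ij)}-B_0^i-B_0^j\big)\Big]-\sum_ie_i\beta_i\hat W_i\\&-\sum_{j=2,3}\Big[4p_1\cdot q_j\big(C_1^{1\bar\jmath}\hat W_1-C_2^{1\bar\jmath}\hat W_j\big)-B_1^{(1j)}(\hat W_1+\hat W_j)-\big(J^{(1j)}+B_1^1\big)\hat W_1+B_1^j\hat W_j\Big].\end{aligned}\tag{23}$$

#### (b) Both ends on the leptonic factor

Define $N_i=4p_\ell\cdot q_i-2\!\not\!k\!\not\!q_i$ and

$$\mathcal N_i[c,c',c'']=\big[4p_\ell\cdot q_i(c+c'')-2M_i^2c'\big]\langle1\rangle+2mc''W_i .$$

The Dirac equation gives $\langle\not\!\!L\!\not\!q_i\rangle=\langle\not\!p_\ell\!\not\!q_i\rangle=2p_\ell\cdot q_i\langle1\rangle+mW_i$. Hence

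$$\mathcal N_{\ell K}\equiv\{\langle N_1\rangle\}_{\ell K}=\mathcal N_1[C_0^{\ell K},0,C_1^{\ell K}+C_2^{\ell K}],\qquad \mathcal N_{1\ell}\equiv\{\langle N_1\rangle\}_{1\ell}=\mathcal N_1[C_0^{1\ell},C_1^{1\ell},C_2^{1\ell}],$$

$$\{\langle2p_\ell\cdot L-\not\!k\!\not\!\!L\rangle\}_{\ell K}=\mathcal V\langle1\rangle,\qquad \mathcal V=(s_\ell+m^2)C_0^{\ell K}+s_\ell\big(C_1^{\ell K}+C_2^{\ell K}\big).$$

There are three corrections besides $z_\ell$ and $\mu_\ell$:

- The Yukawa vertex correction changes $\omega$ by the relative amount $e^2(2\mathcal V+B_0^K)$.
- The subtracted kaon self-energy changes it by $e^2[2B_0^K+4M_K^2(B_0^K-B_0^3)/\kappa]$.
- The photon in $D_\mu K^-$ adds $e^2\{p_1\cdot\omega\}=e^2(p_1\cdot L\,\beta_K\omega-\frac m2\mathcal N_{\ell K})$, where $p_1\cdot\omega=p_{1\alpha}\omega^\alpha$.

Together they give

$$\frac{\mathcal M_b}{e^2}=\frac{z_\ell}2\hat W_1-p_1\cdot L\,\omega\Big[2\mathcal V-\mu_\ell+B_0^K-B_1^K+\frac{4M_K^2}\kappa\big(B_0^K-B_0^3\big)\Big]-\frac m2\mathcal N_{\ell K}.\tag{24}$$

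#### (c) One end on each factor

This contribution is $e^2\{H^{\mu\alpha}\Lambda_{\mu\alpha}\}$. From $(2q_i+k)\cdot\Upsilon=N_i/d_\ell-1$ we obtain

$$(2q_i+k)_\alpha\Lambda^{\mu\alpha}=\frac{\langle\gamma^\mu N_i\rangle}{d_\ell}+\frac{(L-k)^\mu}{d_K}\Big[\frac{m\langle N_i\rangle}{d_\ell}-(4L\cdot q_i+k^2-d_i)\omega\Big]+2q_i^\mu\omega-\hat W^\mu .$$

For the trace we use $\{\langle\gamma_\alpha\Upsilon^\alpha\rangle\}=\mu_\ell\kappa\omega$ and $\{(L-k)_\alpha\omega^\alpha\}=(s_\ell\beta_K+\kappa\mathcal V)\omega$. Thus

$$\frac{\mathcal M_c}{e^2}=\sum_ie_i\Big[\mathcal T_i+m\mathcal B_i-\omega\mathcal K_i+\big(B_0^i+\delta_{i1}B_1^1\big)\big(2p_1\cdot q_i\,\omega-\hat W_1\big)\Big]+\big[s_\ell\beta_K+\kappa(\mathcal V-\mu_\ell)\big]\omega .\tag{25}$$

Here, with $v_i=\pi_i\cdot(L-k)$,

$$\mathcal T_i=\{\langle\not\!\pi_iN_i\rangle\}_{i\ell},\qquad \mathcal B_i=\{v_i\langle N_i\rangle\}_{i\ell K},\qquad \mathcal K_i=\{v_i(4L\cdot q_i+k^2-d_i)\}_{iK}.$$

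The lepton triangles are

$$\begin{aligned}\mathcal T_i={}&\big[4p_\ell\cdot q_i(C_0^{i\ell}+C_2^{i\ell})-2M_i^2C_1^{i\ell}\big]W_1+2mC_2^{i\ell}\Theta_i\\&+\delta_{i1}\Big[4p_\ell\cdot p_1\big(C_1^{1\ell}W_1+mC_2^{1\ell}\langle1\rangle\big)-2J_{\pi\ell}\big((p_1+p_\ell)^2\big)W_1\Big].\end{aligned}\tag{26}$$

For $i=2,3$ define $\tilde D_a^i=p_1\cdot L\,D_a^i-\sum_{b=1}^3p_1\cdot\rho_b\,D_{ab}^i$, where $a=0,\dots,3$ and $D^i_{0b}\equiv D^i_b$. Then

$$\begin{aligned}\mathcal B_i&=\mathcal N_i[\tilde D_0^i,\tilde D_1^i,\tilde D_2^i+\tilde D_3^i]+2D_{00}^i\Theta_i,\\\mathcal K_i&=4L\cdot q_i\big[p_1\cdot L(C_0^{iK}+C_2^{iK})-p_1\cdot q_iC_1^{iK}\big]\\&\quad-p_1\cdot(L+q_i)\,B_1\big((L+q_i)^2;M_K,M_i\big)-p_1\cdot L\,(B_0^K+B_1^K).\end{aligned}\tag{27}$$

For $i=1$ we use $v_1=-p\cdot p_2-(d_1+d_K)/2$, which gives

$$\begin{aligned}\mathcal B_1&=-p\cdot p_2\,\mathcal N_1[D_0^1,D_1^1,D_2^1+D_3^1]-\tfrac12(\mathcal N_{\ell K}+\mathcal N_{1\ell}),\\\mathcal K_1&=-p_1\cdot L\big[4p\cdot p_2C_0^{1K}+2B_0^K+2B_0^1+B_1^K\big]-p\cdot p_2\big[J_{K\pi}(u)-B_0^K\big]+\tfrac12I_\pi .\end{aligned}\tag{28}$$

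### 3.10 Photon pole contribution

Class 3 describes $K^+\to\ell^+\nu\gamma^*$ followed by $\gamma^*\to\pi^+\pi^-$. Its one-loop relevance was pointed out in [5]. The pions create the field $-eF_V^\pi(s)Q^\mu/s$.

The one-loop amplitude for $K^+\to\ell^+\nu\gamma^*$ is known [16]. Its non-anomalous part consists of inner bremsstrahlung proportional to $F_K$, a term proportional to $F_V^K-1$, and a contact term proportional to $L_9+L_{10}$. Contracting it with this field gives

$$\begin{aligned}\mathcal M_{pole}={}&\frac{e^2FF_KF_V^\pi}s\Big[2Q\cdot L\,\omega-\frac{2m\big((p_\ell\cdot Q+p_1\cdot p_2)\langle1\rangle-\Theta_2\big)}{s+2P\cdot p_\ell}-2(F_V^K-1)\,Q\cdot\hat W\Big]\\&-\frac{4e^2}s(L_9+L_{10})\big(P\cdot L\;Q\cdot W-Q\cdot L\;P\cdot W\big).\end{aligned}\tag{29}$$

Here $F_K=F(1+\alpha_K/2)$, taken at $e=0$, and

$$F_V^\pi=1+\frac{8L_9s-2\Pi_{\pi\pi}(s)-\Pi_{KK}(s)}{4F^2},\qquad F_V^K=1+\frac{8L_9s-\Pi_{\pi\pi}(s)-2\Pi_{KK}(s)}{4F^2}.\tag{30}$$

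The structure of (29) does not require $m_u=m_d$. In (14) the photon couples through a diagonal connection, so only charged pairs of equal mass circulate in the two-point loops.

### 3.11 Anomalous contribution

For a vector source $v_\mu$, the relevant Wess–Zumino–Witten terms [17] are

$$-\frac{N_c}{8\pi^2}\epsilon^{\mu\nu\alpha\beta}\,\mathrm{tr}\Big[\partial_\mu v_\nu\,\partial_\alpha v_\beta\,\varphi+\frac i3v_\mu\,\partial_\nu\varphi\,\partial_\alpha\varphi\,\partial_\beta\varphi\Big].$$

The second term gives the isospin-limit value $H$ of $h$, with $|H|=\sqrt2M_K^3/(8\pi^2F^3)$ [8]. The first contributes when one source is the field $e^2Q^{\rm em}Q_\mu/s$ of the pion pair, where $Q^{\rm em}$ is the quark charge matrix.

Let $\tau_w$ and $\tau_K$ be the flavour matrices of the current and of the incoming meson. The ratio of the two contributions is

$$\frac{3e^2F^2}s\;\frac{\mathrm{tr}(\{\tau_w,Q^{\rm em}\}\tau_K)}{\mathrm{tr}\big(\tau_w\,\mathrm{Alt}(E_{21},E_{12},\tau_K)\big)},\tag{31}$$

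where Alt is the signed sum over the six orderings of the product. For $\tau_w=E_{31}$ and $\tau_K=E_{13}$ the traces are $1/3$ and $-1$. Hence

$$h=H\Big(1-\frac{e^2F^2}s\Big).\tag{32}$$

The correction is about $-1\%$ at threshold. It is the analogue of the photon pole found in $\gamma\pi\to\pi\pi$ [18]. Indeed, for $\tau_w=Q^{\rm em}$ and $\tau_K=\lambda^3$, Eq. (31) gives the value $-2e^2F^2/s$ of that reference.

### 3.12 The complete amplitude

The amplitude through next-to-leading order consists of (32) and

$$\boxed{\;\mathcal M=\mathcal M_B+\mathcal M_{ct}+\mathcal M_{tad}+\mathcal M_s+\mathcal M_t+\mathcal M_u+\mathcal M_a+\mathcal M_b+\mathcal M_c+\mathcal M_{pole}\;}\tag{33}$$

The terms are given in (10), (13), (16)–(19), (23)–(25) and (29). The form factors follow from the linear substitutions (2)–(4). For example, collecting the coefficient of $\Theta_2$ gives

$$T=\frac{2\sqrt2\,e^2mM_K^2}F\left[\frac{FF_KF_V^\pi(s)}{s\,(s+2P\cdot p_\ell)}+C_2^{3\ell}-C_2^{2\ell}+D_{00}^3-D_{00}^2\right].\tag{34}$$

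This is ultraviolet and infrared finite, and contains no electromagnetic low-energy constant. The form factor $r$ involves three electromagnetic combinations that are absent from $f$ and $g$: $K_8$, $K_{10}+K_{11}$ and $X_2-X_3$.

We have checked (33) analytically in four ways.

**Ultraviolet finiteness.** Let $\bar\lambda$ be the pole term of [10,11], so that $I_A\to2\bar\lambda M_A^2$, $J\to-2\bar\lambda$ and $\Pi\to\frac23\bar\lambda q^2$. The two-point and tadpole contributions have the following divergences, in units of $\bar\lambda/F^2$.

| | $\hat W_1$ | $\hat W_2$ | $\omega$ |
|---|---|---|---|
| $\mathcal M_{tad}$ | $0$ | $0$ | $\frac5{24}\delta^2-\Delta(3\Sigma+2\,\mathrm{tr}\chi)$ |
| $\mathcal M_s$ | $-2s-4\Delta$ | $-\frac32s-4\Delta$ | $\frac29m_\pi^2m_K^2-2s\Delta$ |
| $\mathcal M_t$ | $-\frac12t$ | $\frac32t-\Sigma+\frac14\delta+3\Delta$ | $\frac16\Sigma^2-\frac14\Sigma t-\frac18\delta(\delta+\Sigma-t)-\Delta(\frac16\Sigma+\frac32t)$ |
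| $\mathcal M_u$ | $u-\Sigma-2\Delta$ | $0$ | $(u-\Sigma)\Delta$ |

The photon loops (23)–(25) diverge as

$$e^2\bar\lambda\,\big(3s_\ell-9M_K^2-6M_\pi^2-9p_1\cdot L\big)\,\omega .$$

The published coefficients of $\bar\lambda$ in the counter-terms are [10–12]

$$L_{1,\dots,6}:\ \tfrac3{32},\tfrac3{16},0,\tfrac18,\tfrac38,\tfrac{11}{144};\qquad L_{8,9,10}:\ \tfrac5{48},\tfrac14,-\tfrac14;\qquad K_{1,\dots,6}:\ \tfrac34,Z,-\tfrac34,2Z,-\tfrac94,\tfrac32Z;$$

$$K_8:\ Z;\qquad K_{10}+K_{11}:\ \tfrac38+\tfrac32Z;\qquad K_{12}:\ \tfrac14;\qquad X_1:\ 0;\qquad X_2-X_3:\ \tfrac94;\qquad X_6:\ -5 .$$

With these values, $\alpha_\pi$ and $\alpha_K$ each retain the divergence $-3e^2\bar\lambda$, and (29) is finite by itself. Inserting them in (10) and (13), and using $s+t+u=\Sigma+M_\pi^2+s_\ell$, cancels all the divergences above. The cancellation in the $\omega$ terms tests precisely the new part of the amplitude.

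**Current conservation.** For $e=0$ and $m_K=0$ the axial current is conserved. The coefficient of $\omega$ at fixed $\hat W_1,\hat W_2$ must then vanish. It does, including the finite parts, through a cancellation among (10), (13), (16) and (18).

**The known form factors.** To first order in $m_d-m_u$, the following agree with [4]:

- the coefficients of all low-energy constants in the non-pole parts of $f$ and $g$;
- the whole non-photonic part of $f+g$;
- the $K^+\pi^-$ and $\pi^+\pi^-$ photon-exchange terms.

**The $K_{\ell2}$ vertex.** The photon loops correct the leptonic decay vertex by $e^2[\frac12(z_3+z_\ell)-\mu_\ell+2\mathcal V+B_0^3]$, taken at $s_\ell=M_K^2$. For $m\to M_K$, where real emission vanishes, its renormalized value is $e^2[3\ln(M_K^2/\mu^2)-1]/32\pi^2$. This agrees with the same limit of Eqs. (5.1) and (5.3) of [10], with $M_\pi$ replaced by $M_K$.

## 4 Soft photon bremsstrahlung

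### 4.1 The decay amplitude

Equations (21) and (22) also give the tree amplitude for emitting a real photon of any momentum $k$ (compare [5]):

$$\mathcal M^\alpha=e\big[H^{\mu\alpha}(k)\,\hat W_\mu+p_{1\mu}\Lambda^{\mu\alpha}(-k)\big].\tag{35}$$

The Ward identities imply $k_\alpha\mathcal M^\alpha=0$.

Let $k_{1,\dots,4}=(p_1,p_2,p,p_\ell)$ and $e_4=1$. For soft photons, (35) tends to $e\hat W_1\sum_ae_ak_a^\alpha/(k_a\cdot k)$. The factor $\hat W_1$ is the full Born amplitude, including $r$.

### 4.2 Cancellation of infrared divergencies

Define $\tau_{ab}=\int_0^1dx\,[xk_a+(1-x)k_b]^{-2}$ and

$$\mathcal I=2+\sum_{a<b}e_ae_b\,k_a\cdot k_b\,\tau_{ab}.$$

Squaring the soft amplitude and integrating over the photon gives the singular part

$$d\Gamma_\gamma^{\rm IR}=\frac{e^2}{4\pi^2}\,\mathcal I\ln m_\gamma^2\;d\Gamma_{\rm Born}.$$

In the virtual corrections, $\kappa<0$ throughout the decay region. Only the constants $z$, the triangles $C_0^{i\bar\jmath}$ and $C_0^{i\ell}$, and the boxes $D_0^i\to C_0^{i\ell}/\kappa$ are singular. The boxes and triangles combine as

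$$\mathcal T_i+m\mathcal B_i\to4p_\ell\cdot q_i\,C_0^{i\ell}\,(W_1-p_1\cdot L\,\omega)=4p_\ell\cdot q_i\,C_0^{i\ell}\,\hat W_1 .$$

For $i=1$ this uses $2p\cdot p_2+\kappa=-2p_1\cdot L$. The singularity therefore multiplies the full Born amplitude.

For each pair of charged legs, with $q_4=p_\ell$, the singular part of $4q_a\cdot q_b\,\mathrm{Re}\,C_0$ is $-k_a\cdot k_b\,\tau_{ab}\ln m_\gamma^2/8\pi^2$. The four leg factors contribute $-2\ln m_\gamma^2/8\pi^2$. The imaginary part is an overall phase. Hence

$$d\Gamma^{\rm IR}=-\frac{e^2}{4\pi^2}\,\mathcal I\ln m_\gamma^2\;d\Gamma_{\rm Born},\qquad d\Gamma^{\rm IR}+d\Gamma_\gamma^{\rm IR}=0 .$$

This extends the cancellation shown in [4] for $f$ and $g$ to the whole amplitude.

## 5 Perspectives

Equations (32) and (33) give all five form factors of $K^+\to\pi^+\pi^-\ell^+\nu_\ell$ at next-to-leading order with isospin breaking. The corrections to $r$, $T$ and $h$ are new. Together with (35), they provide the matrix elements needed to treat $K_{\mu4}$ at the order previously reached for $K_{e4}$.

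For $f$ and $g$ the chiral order is the same as in [4,5]. We have not compared our expressions term by term with the appendices of [5], and we have not evaluated the loop corrections numerically. Two tasks remain:

- the numerical evaluation, including the integration of (35) with experimental cuts;
- the corresponding calculation for $K^+\to\pi^0\pi^0\mu^+\nu_\mu$, for which data exist [3].
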